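\documentclass{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[boxruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\nonneg}{\mathbb{R}_+}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\excess}{excess}
\DeclareMathOperator{\deficit}{deficit}
\DontPrintSemicolon

\title{All-Norm Load Balancing in Graph Streams\\ via Pipelined Greedy Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The all-norm load balancing problem asks us to assign weighted clients to adjacent servers in an $n$-vertex bipartite graph so that the vector of server loads is nearly optimal in every $\ell_p$-norm at once.
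  Assadi, Bernstein, and Langley showed that a deterministic semi-streaming algorithm can find a $19$-approximation in $O(\log n)$ passes.
  Their proof applies multiplicative weights to a convex program and builds the required oracle out of nested matching hierarchies.

  We give a short, self-contained proof of their theorem, with ratio $11$.
  The algorithm greedily pours $O(\log n)$ copies of each client into $O(\log n)$ bins at each server, and its analysis is one induction on a Pascal-type recurrence.
  A variant achieves ratio $2+\eps$ for every fixed $\eps > 0$, still in $O(\log n)$ passes.
\end{abstract}

\section{Introduction}

An instance of \emph{load balancing} consists of a bipartite graph $G = (C, S, E)$ on $n$ vertices and a positive integer weight for each \emph{client} $c \in C$.
Each client must be sent to one adjacent \emph{server} $s \in S$, and the total weight a server receives is its \emph{load}.
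Every $\ell_p$-norm of the load vector is a sensible measure of imbalance, and different norms may prefer different assignments.
Nevertheless, Azar, Epstein, Richter, and Woeginger~\cite{AERW04} proved that a single assignment always comes within a factor of $2$ of the optimum for all $p \in [1, \infty]$.
Finding such a simultaneous approximation is the \emph{all-norm load balancing problem}.

We consider the problem in the semi-streaming model~\cite{FKMSZ05}, where an algorithm with $O(n \polylog n)$ words of memory reads the edges, in arbitrary order, a few times over.
For unit weights and $p = \infty$, Konrad and Ros\'en~\cite{KR16} obtained an $O(\log n)$-approximation in $O(\log n)$ passes.
Assadi, Bernstein, and Langley~\cite{ABL23} then obtained a $19$-approximation in $O(\log n)$ passes, for weighted clients and all norms.
Later streaming work concerns the single-pass case~\cite{ABLLW25,HMT26}, and we know of no other proof of the theorem of~\cite{ABL23}.

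That proof is a chain of reductions.
The multiplicative weights update method reduces the problem to an oracle problem in which clients carry values as well as weights.
The oracle selects part of a nested hierarchy of $b$-matchings that is approximately maximum for every capacity and every value threshold.
The hierarchy, in turn, is assembled from greedy matchings by two merging procedures.
The purpose of this paper is to show that greedy matchings, computed in a suitable order, do the job without this machinery.

\subsection{Our results}

We reprove the theorem of~\cite{ABL23} with a smaller constant.

\begin{theorem}[Formalized in Theorem~\ref{thm:main}]\label{thm:intro}
  All-norm load balancing with weighted clients can be approximated within a factor of $11$ by a deterministic semi-streaming algorithm that makes $O(\log n)$ passes.
\end{theorem}

The proof uses no outside result other than H\"older's inequality, and its parameters were chosen for readability.
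With more careful choices the ratio drops to $2+\eps$ (Theorem~\ref{thm:eps}), which nearly matches the offline guarantee of~\cite{AERW04}.

\subsection{Our techniques}

The heart of the proof is Lemma~\ref{lem:pipeline}.
It analyzes a process in which batches of client copies move through layers of server bins, each batch one pass behind the previous one.

The process has several antecedents.
With a single batch it is essentially the repeated greedy algorithm of Konrad and Ros\'en~\cite{KR16}, and the analysis of greedy assignment by layers goes back to Azar, Naor, and Rom~\cite{ANR95}.
Presenting each client many times and averaging is the idea behind Kapralov's multi-pass water-filling algorithm for matching~\cite{Kap13}, which needs the edges of each client to arrive together.
The process can also be seen as a combinatorial relative of Young's incremental algorithm for mixed packing and covering~\cite{You01}; see~\cite{BKS23} for a streaming version of that method and~\cite{BGW26} for a version whose threshold follows a fixed schedule.
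What we add is the pipelined order and the recurrence that analyzes it, which holds even when the guessed server capacity is infeasible.

The remaining steps are known.
Trying all powers of two as capacities, with each client preferring the smallest, comes from the distributed algorithm of~\cite{ABL20}.
Controlling all norms through the sums of the $k$ largest loads is standard~\cite{GM06,CS19}.
Like~\cite{ABL23}, we finish with the rounding of Lenstra, Shmoys, and Tardos~\cite{LST90}.

\section{Preliminaries}

We write $\delta(v)$ for the set of edges at a vertex $v$, $N(X)$ for the neighborhood of a set $X$, and $f(X)$ for $\sum_{a \in X} f(a)$.
The weight of client $c$ is $w(c)$, and $W = w(C)$.
Every client is assumed to have a neighbor.

The weights are kept in memory (if they come in the stream, one extra pass collects them), and a word has $O(\log(nW))$ bits.
Our pass bounds do not depend on $W$.
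Our space bounds, like those of~\cite{ABL23}, depend on $\log W$, and are semi-streaming under the usual convention that weights have $\polylog n$ bits.

\paragraph*{Allocations and assignments.}
An \emph{allocation} is a function $x : E \to \nonneg$ with $x(\delta(c)) \le w(c)$ for all $c \in C$.
Its \emph{load vector} is given by $L_x(s) = x(\delta(s))$, and the weight it leaves out is
\[
  \deficit(x) = W - x(E).
\]
It is \emph{complete} if its deficit is zero.
An \emph{assignment} is a complete allocation that uses one edge per client.
We denote by $\OPT_p$ the minimum of $\norm{L_A}_p$ over assignments $A$, and call $A$ a \emph{$\beta$-all-norm assignment} if $\norm{L_A}_p \le \beta \cdot \OPT_p$ for all $p \in [1, \infty]$.
The weight that $A$ places above height $B$ is
\[
  \excess_B(A) = \sum_{s \in S} \max\{L_A(s) - B,\, 0\}.
\]

\paragraph*{Comparing norms.}
Let $\Top_k(u)$ be the sum of the $k$ largest entries of a vector $u$.
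We need the following classical fact about weak majorization.

\begin{lemma}\label{lem:major}
  If $u, v \in \nonneg^m$ satisfy $\Top_k(u) \le \Top_k(v)$ for $k = 1, \dots, m$, then $\norm{u}_p \le \norm{v}_p$ for all $p \in [1, \infty]$.
\end{lemma}
\begin{proof}
  For $p = 1$ and $p = \infty$, take $k = m$ and $k = 1$.
  Otherwise, sort both vectors in nonincreasing order.
  The coefficients $u_k^{p-1}$ are then nonincreasing, so summation by parts and H\"older's inequality give
  $\norm{u}_p^p = \sum_k u_k^{p-1} u_k \le \sum_k u_k^{p-1} v_k \le \norm{u}_p^{p-1} \norm{v}_p$.
\end{proof}

\paragraph*{Rounding.}
For completeness we also include the proof of the standard rounding step.

\begin{lemma}[\cite{LST90,AERW04}]\label{lem:round}
  Given a complete allocation $x$, one can compute in $O(n + |\supp(x)|)$ words an assignment $A$ with $\norm{L_A}_p \le \norm{L_x}_p + \OPT_p$ for all $p \in [1, \infty]$.
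\end{lemma}
\begin{proof}
  While $\supp(x)$ contains a cycle, alternately raise and lower $x$ along it by a common amount until an edge reaches zero.
  This preserves $x(\delta(v))$ for every vertex $v$ and ends with a forest.
  Root each tree at a server.
  Assign each client to one of its children if it has any, and to its parent otherwise.
  A client of the second kind already had all its weight on its parent.
  A server receives at most one client of the first kind, namely its own parent.
  Hence $\norm{L_A}_p \le \norm{L_x}_p + \norm{w}_p$.
  Finally, $\norm{w}_p \le \OPT_p$, because replacing nonnegative entries of a vector by their sum cannot decrease its $\ell_p$-norm.
\end{proof}

\section{High-Level Overview}

Suppose for now that the weights are all one and that some assignment has maximum load at most $B$.

\paragraph*{One batch.}
Give each server a bin of capacity $B$, and fill the bins greedily during one pass.
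If $X$ is the set of clients left over, then every bin in $N(X)$ is full, while $|X| \le B\,|N(X)|$.
In other words, \emph{the weight left over is at most the weight in the bins}.
Each pass with a fresh \emph{layer} of bins therefore at least halves the leftover, and $O(\log n)$ layers absorb everything, with maximum load $O(B \log n)$.

\paragraph*{Many batches.}
Most of the capacity of these layers is unused.
We therefore send $T = \Theta(\log n)$ \emph{batches}, each holding one copy of every client, through the same layers.
The italicized statement remains true when earlier batches have partly filled the bins, and it implies that $2T$ layers are enough for all $T$ batches.
Averaging over the batches gives a fractional solution of maximum load $2B$.

\paragraph*{Pipelining.}
One pass for each pair of a batch and a layer would amount to $2T^2$ passes.
But pairs with different batches and different layers do not interact, so batch $i$ can visit layer $j$ in pass $i + j - 1$.
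Fewer than $3T$ passes are then needed.

\paragraph*{All norms.}
When $B$ is too small to be feasible, the same argument shows that we leave out little more than the weight that any assignment places above height $B$.
Having this for every power of two $B$ bounds the sum of the $k$ largest loads for every $k$, and hence bounds every norm.

\section{All-Norm Load Balancing in the Streaming Model}

\subsection{The Greedy Pipeline}

Algorithm~\ref{alg:pipeline} uses $T$ batches and $J$ layers, where
\[
  T = \lceil 6 \log_2 n \rceil \qquad\text{and}\qquad J = 2T.
\]
The variable $r_i(c)$ is the weight remaining in the copy of $c$ in batch $i$, and $b_j(s)$ is the room remaining in the bin of $s$ in layer $j$.
Only the nonzero entries of $y$ are stored.

\begin{algorithm}[ht]
  \caption{The greedy pipeline with integer bin capacity $B \ge 1$.}\label{alg:pipeline}
  Set $r_i(c) \gets w(c)$ for all $c \in C$ and $1 \le i \le T$.\;
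  Set $b_j(s) \gets B$ for all $s \in S$ and $1 \le j \le J$. Set $y \gets 0$.\;
  \For{pass $t = 1, \dots, T + J - 1$}{
    \ForEach{edge $cs$ in the stream}{
      \ForEach{batch $i$ and layer $j$ with $i + j - 1 = t$}{
        Let $\Delta = \min\{r_i(c), b_j(s)\}$.\;
        Subtract $\Delta$ from $r_i(c)$ and from $b_j(s)$, and add it to $y(cs)$.\;
      }
    }
  }
  Return $x_B = y / T$.\;
\end{algorithm}

\begin{lemma}\label{lem:pipeline}
  Algorithm~\ref{alg:pipeline} uses $O(n \log n)$ words.
  It returns an allocation $x_B$ in which every load is at most $2B$ and, for every assignment $A$,
  \[
    \deficit(x_B) \le \excess_B(A) + B.
  \]
\end{lemma}

\begin{proof}
  Each update with $\Delta > 0$ empties a copy or fills a bin.
  So $y$ has at most $n(T + J)$ nonzero entries, all integers, and the space bound follows.
  Since $y(\delta(c)) \le T w(c)$ and $y(\delta(s)) \le JB$, the output is an allocation with loads at most $JB/T = 2B$.

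  Fix $A$ and let $D = \excess_B(A)$.
  As $A$ sends each set $X \subseteq C$ into $N(X)$,
  \begin{equation}\label{eq:hall}
    w(X) \le \sum_{s \in N(X)} L_A(s) \le B\,|N(X)| + D.
  \end{equation}
  For $0 \le i \le T$ and $0 \le j \le J$, let $U(i, j)$ be the weight of the first $i$ batches that is never placed in the first $j$ layers.
  Thus $\deficit(x_B) = U(T, J)/T$.

  Let $i, j \ge 1$ and consider the end of pass $i + j - 1$.
  At this moment batch $i$ has visited exactly the layers $1, \dots, j$, and layer $j$ has been visited by exactly the batches $1, \dots, i$.
  Therefore
  \begin{align*}
    \text{weight remaining in batch $i$} &= U(i, j) - U(i - 1, j),\\
    \text{weight held by layer $j$} &= U(i, j - 1) - U(i, j).
  \end{align*}
  Let $X$ be the set of clients with $r_i(c) > 0$ at this moment.
  The first quantity is at most $w(X)$.
  The pass has left $r_i(c) = 0$ or $b_j(s) = 0$ for every edge $cs$, so the bins of $N(X)$ in layer $j$ are full, and the second quantity is at least $B\,|N(X)|$.
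  By~\eqref{eq:hall}, the first quantity exceeds the second by at most $D$.
  Rearranged, this says
  \begin{equation}\label{eq:pascal}
    U(i, j) \le \frac{U(i - 1, j) + U(i, j - 1) + D}{2}.
  \end{equation}

  We claim that
  \begin{equation}\label{eq:solution}
    U(i, j) \le iD + nB \cdot 2^i (2/3)^j.
  \end{equation}
  For $i = 0$ the left side is zero.
  For $j = 0$ it is $iW$, and $W \le D + nB$ by~\eqref{eq:hall}.
  For $i, j \ge 1$, induction on $i + j$ and~\eqref{eq:pascal} give
  \[
    U(i, j) \le \frac{(i - 1)D + iD + D}{2} + nB \cdot 2^i (2/3)^j \cdot \frac{1/2 + 3/2}{2},
  \]
  which is~\eqref{eq:solution}.
  Since $(8/9)^6 < 1/2$, we conclude that
  \[
    U(T, 2T) \le TD + nB\,(8/9)^T \le TD + B.
  \]
  Dividing by $T$ proves the lemma.
\end{proof}

\subsection{An All-Norm Assignment from the Pipeline}

Algorithm~\ref{alg:main} runs the pipeline at every scale.
Each client then accepts what the runs offer it, from the smallest capacity upward, until its weight is used up.

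\begin{algorithm}[ht]
  \caption{Computing an $11$-all-norm assignment.}\label{alg:main}
  Run Algorithm~\ref{alg:pipeline} for all $B \in \{1, 2, 4, \dots, 2^{\lceil \log_2 W \rceil}\}$ in parallel. During the first pass, also store one edge of each client.\;
  Set $x \gets 0$.\;
  \ForEach{$B$ in increasing order}{
    \ForEach{$cs \in \supp(x_B)$}{
      Increase $x(cs)$ by $\min\{x_B(cs),\ w(c) - x(\delta(c))\}$.\;
    }
  }
  Make $x$ complete by putting the remaining weight of each client on its stored edge.\;
  Return the assignment obtained from $x$ by Lemma~\ref{lem:round}.\;
\end{algorithm}

\begin{theorem}\label{thm:main}
  Algorithm~\ref{alg:main} deterministically computes an $11$-all-norm assignment in $O(\log n)$ passes, using $O(n \log n \log(2W))$ words of memory.
\end{theorem}

\begin{proof}
  The $O(\log(2W))$ runs share their $3T - 1$ passes, and each uses $O(n \log n)$ words.
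  The later steps work on stored edges only, with values that are multiples of $1/T$.
  This gives the pass and space bounds.

  Let $x$ be the complete allocation that is rounded in the last line.
  We show that
  \begin{equation}\label{eq:goal}
    \Top_k(L_x) \le 10 \Top_k(L_A)
  \end{equation}
  for every assignment $A$ and every $1 \le k \le |S|$.
  Lemma~\ref{lem:major} then gives $\norm{L_x}_p \le 10 \cdot \OPT_p$ for all $p \in [1, \infty]$, and Lemma~\ref{lem:round} finishes the proof.

  Let $\theta$ be the $k$th largest entry of $L_A$, so that
  \[
    \Top_k(L_A) = k\theta + \excess_\theta(A).
  \]
  If $\theta = 0$, then $\Top_k(L_A) = W$ and~\eqref{eq:goal} is trivial.
  Otherwise $1 \le \theta \le W$, and one of our capacities $B$ satisfies $\theta \le B \le 2\theta$.

  Consider the end of iteration $B$ of the outer loop.
  Every server has load at most $2(1 + 2 + 4 + \dots + B) \le 4B$.
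  Every client $c$ has either placed all its weight or accepted all that $x_B$ offered, so it has placed at least $x_B(\delta(c))$.
  Hence the total load added afterwards is at most $\deficit(x_B)$.
  By Lemma~\ref{lem:pipeline},
  \begin{align*}
    \Top_k(L_x) \le 4kB + \deficit(x_B) &\le 5kB + \excess_B(A)\\
      &\le 10k\theta + \excess_\theta(A) \le 10 \Top_k(L_A). \qedhere
  \end{align*}
\end{proof}

\subsection{Improving the Ratio to \texorpdfstring{$2+\eps$}{2+epsilon}}

The proof of Theorem~\ref{thm:intro} is complete.
We close by showing that the factor $10$ in~\eqref{eq:goal} can be brought arbitrarily close to $1$.
Besides tuning the parameters, we combine the runs by augmenting paths, in the familiar manner of lexicographically optimal flows~\cite{Meg74}.

\begin{theorem}\label{thm:eps}
  For every fixed $\eps \in (0, 1)$, a deterministic semi-streaming algorithm computes a $(2 + \eps)$-all-norm assignment in $O(\eps^{-2} \log(n/\eps))$ passes.
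\end{theorem}

\begin{proof}
  Let $q$ be a positive integer and $h = \lceil \ln(qn) \rceil$.
  We make three changes.

  First, run the pipeline with $T = q^2 h$ and $J = (q + 1)(q + 2)h$.
  The loads of $x_B$ are now at most $\gamma B$, where $\gamma = J/T = 1 + O(1/q)$.
  The function
  \[
    f(i, j) = \Big(1 + \frac{1}{q}\Big)^i \Big(1 - \frac{1}{q + 2}\Big)^j
  \]
  satisfies $f(i - 1, j) + f(i, j - 1) = 2f(i, j)$ and $f(i, 0) \ge 1$.
  The derivation of~\eqref{eq:pascal} did not use the values of $T$ and $J$, so the same induction gives $U(i, j) \le iD + TnB \cdot f(i, j)$.
  Since $f(T, J) \le e^{T/q - J/(q+2)} = e^{-h} \le 1/(qn)$, we obtain $\deficit(x_B) \le \excess_B(A) + B/q$ for every assignment $A$.

  Second, use the capacities $B = \lfloor (1 + 1/q)^a \rfloor$ for $a = 0, \dots, \lceil \log_{1 + 1/q} W \rceil$.
  For every integer $\theta \in [1, W]$, one of them satisfies $\theta \le B \le (1 + 1/q)\theta$.

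  Third, replace iteration $B$ of the outer loop of Algorithm~\ref{alg:main} by a maximum flow computation on the stored edges.
  Starting from the current $x$, apply augmenting paths until $x(E)$ is maximum among allocations on these edges with loads at most $\gamma B$.
  As $x_B$ is such an allocation, the iteration ends with $\deficit(x) \le \deficit(x_B)$.
  An augmenting path raises the load of its last server and changes no other load.
  So loads never decrease, and again the total load added after iteration $B$ is at most $\deficit(x_B)$.

  With $A$, $k$, and $\theta \ge 1$ as in the previous proof, and $\theta \le B \le (1 + 1/q)\theta$, we get
  \[
    \Top_k(L_x) \le k\gamma B + B/q + \excess_B(A) \le (\gamma + 1/q)(1 + 1/q) \Top_k(L_A).
  \]
  For a suitable $q = O(1/\eps)$ the factor is at most $1 + \eps$, and Lemmas~\ref{lem:major} and~\ref{lem:round} give ratio $2 + \eps$.
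  There are $T + J - 1 = O(\eps^{-2} \log(n/\eps))$ passes, shared by $O(q \log(2W))$ runs that use $O(n(T + J))$ words each.
\end{proof}

\end{document}
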